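\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\bfk}{\mathbf{k}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Uniqueness of pion amplitudes]{Hidden zeros, splitting and the uniqueness of pion amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the tree amplitudes of the non-linear sigma model are characterized by their hidden zeros when locality is not assumed. Arkani-Hamed, Cao, Dong, Figueiredo and He found that they are for six and eight pions, and conjectured the same for any number. We show that this fails for every even $n\geq 10$. For $n=50$ and all even $n\geq 90$, it fails even if no term may have more poles than a Feynman diagram. We then prove that in this smaller ansatz, factorization near the zeros does determine the amplitude for every even $n\geq 6$, with the lower point factors left unknown. The proof rests on a lower bound for the number of variables in a term of a function that factorizes at a given set of legs. Finally, we show that the corresponding one-loop conjecture of Backus and Rodina fails from six points on.
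\end{abstract}

\subjclass[2020]{81U20, 32A20, 52C35}
\keywords{scattering amplitudes, non-linear sigma model, hidden zeros, locality, rational functions with linear poles}

\maketitle
\tableofcontents

\section{Introduction}
This paper asks how much of a pion amplitude is encoded in its behavior at and near its zeros.

A color-ordered tree amplitude of $n$ massless scalars is a rational function of variables $X_{ij}$ indexed by the chords of an $n$-gon. The simplest one is the amplitude of the $\Tr(\phi^3)$ theory,
\begin{equation}\label{eq:phi3}
A_n^{\phi^3}=\sum_{T}\ \prod_{\{i,j\}\in T}\frac1{X_{ij}},
\end{equation}
where $T$ runs over the triangulations. It is \emph{local}, in that the poles of each term do not cross, and \emph{unitary}, in that its residues are products of smaller amplitudes. Arkani-Hamed, Cao, Dong, Figueiredo and He~\cite{ACDFH} discovered that it vanishes on a family of linear subspaces, the \emph{hidden zeros}. It factorizes, or \emph{splits}, when one of the equations of such a subspace is relaxed. The same is true of the pion amplitude $A_n$ of the non-linear sigma model (NLSM), for $n$ even.

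Starting from a space of functions that are neither local nor unitary, one is led to two questions.
\begin{enumerate}
\item Do the hidden zeros single out the amplitude?
\item If they do not, does splitting single it out?
\end{enumerate}

In~\cite[Section~8]{ACDFH} the amplitude is written over a common denominator, with an unknown numerator that is at most linear in each variable. The zeros were found to fix this ansatz for $\Tr(\phi^3)$ with $n=5,6,7$ and for the NLSM with $n=6,8$, and the general statement was left as a conjecture. The closest results known to us are the following.
\begin{itemize}
\item For $\Tr(\phi^3)$, Rodina~\cite{R2} proved the conjecture for a local ansatz. Rodina, Sellaroli and Ni~\cite{RSN} recently removed the assumption of locality.
\item For the NLSM, a \emph{local} ansatz is already fixed by the Adler zero~\cite{ART,R1}. Exact splitting formulas for the amplitude are given in~\cite{LR}.
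\item At one loop, Backus and Rodina~\cite{BR} observed that zeros do not fix the NLSM integrand. They verified at four points that splitting does, from a non-local ansatz and with unknown lower point factors, and they conjectured this at all multiplicities.
\end{itemize}

We answer both questions for pions, and the answer to the first is the opposite of the one for $\Tr(\phi^3)$. We describe the results in the order in which they appear.

In Section~\ref{sec:setup} we introduce the ansatz $\calm_n$ of~\cite{ACDFH} and its subspace $\calp_n$, in which no term has more than the $n/2-2$ poles of a Feynman diagram.

Section~\ref{sec:zeros} settles the NLSM conjecture of~\cite{ACDFH} in the negative. For every even $n\geq10$, the space $\calm_n$ contains a second function with all the hidden zeros (Theorem~\ref{thm:M}). This function is a simple product with many poles, so one could hope to repair the conjecture by passing to $\calp_n$. We show that this does not help: uniqueness fails in $\calp_n$ for $n=50$ and for all even $n\geq90$ (Theorem~\ref{thm:P}). It then also fails in every ansatz containing $\calp_n$. The main ingredient is a function with only two poles per term which vanishes on the zeros attached to five consecutive legs (Lemma~\ref{lem:five}).

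Section~\ref{sec:weight} shows that splitting admits no such economy. A non-zero function that misses a vertex of the polygon and splits at $k$ legs has a term with at least $k$ factors (Theorem~\ref{thm:weight}).

In Section~\ref{sec:unique} we deduce that $A_n$ is, up to a scalar, the only element of $\calp_n$ that splits (Theorem~\ref{thm:unique}). Only the zeros attached to $n-2$ single legs are used, the lower point factors are arbitrary, and repeated poles may be allowed. Thus locality and unitarity of pion tree amplitudes follow from splitting, although they do not follow from the zeros. This is a tree level counterpart of the conjecture of Backus and Rodina. That conjecture itself turns out to be false for all even $n\geq6$ (Theorem~\ref{thm:loop}).

Everywhere below, $n\geq 6$ is an even integer.

\section{Functions with planar poles}\label{sec:setup}
We fix the spaces of functions to be considered and the two kinds of conditions to be imposed on them.

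\subsection{The ansatz and the amplitude}
The vertices of the $n$-gon are the elements of $\Z/n\Z$. The sides $\ell_i:=\{i,i+1\}$ are called {\bf legs}, and the other pairs of vertices are called {\bf chords}. Each chord carries an independent variable $X_{ij}=X_{ji}$, and we set $X_{i,i+1}:=0$. A chord $\{i,j\}$ is {\bf odd} or {\bf even} according to the parity of $i-j$. Pion propagators correspond to the odd chords.

\begin{defn}
\begin{enumerate}
\item The {\bf letter} of a chord is $y_{ij}:=X_{ij}$ if the chord is even, and $y_{ij}:=1/X_{ij}$ if it is odd. Let $R$ be the polynomial ring over $\C$ in the letters.
\item The {\bf weight} $\wt F$ of $F\in R$ is its total degree in the letters. The word {\bf degree} is reserved for the degree of homogeneity in the $X_{ij}$.
\item Let $\calm_n\subset R$ be the span of the squarefree monomials of degree $1$. Let $\calp_n\subset\calm_n$ be the span of those with at most $n/2-2$ odd letters.
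\end{enumerate}
\end{defn}

Thus $\calm_n$ consists of the functions $N/\prod_{\{i,j\}\text{ odd}}X_{ij}$ of degree $1$ whose numerator $N$ is at most linear in each variable. A monomial of degree $1$ with $b$ poles has weight $2b+1$, so the elements of $\calp_n$ have weight at most $n-3$. The chords occurring in a monomial may cross.

We introduce the pion amplitude through the shift
$$X^\delta_{ij}:=X_{ij}+\tfrac{\delta}{2}\big((-1)^i+(-1)^j\big),$$
which affects only the even chords. Expanding at $\delta=\infty$ gives
\begin{equation}\label{eq:shift}
A_n^{\phi^3}(X^\delta)=\sum_{k}C_k\,\delta^{-k},\qquad C_k\in R.
\end{equation}
We set $A_n:=C_{n-2}$. By~\cite{ACDFH,ACDFH2}, this is the NLSM tree amplitude up to a non-zero constant.

\begin{lemma}\label{lem:Ck}
The coefficient $C_k$ has degree $k-n+3$ and weight at most $k-1$. For every vertex $i$, the {\bf fan monomial} $y_{i,i+2}\,y_{i,i+3}\cdots y_{i,i+n-2}$ occurs in $A_n$. In particular, every letter occurs in $A_n$.
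\end{lemma}

\begin{proof}
Consider a triangulation with $b$ odd chords. These chords cut the polygon into even polygons, so $b\leq n/2-2$. The contribution of the triangulation to $C_k$ consists of monomials with $b$ odd letters and $k-(n-3-b)$ even letters. This gives the first claim. The fan monomial can only come from the triangulation by the chords at $i$. There it is obtained by taking the term $-X/\delta^2$ in each of the $n/2-1$ factors $1/(X\pm\delta)$.
\end{proof}

\subsection{Hidden zeros and splitting}
For disjoint legs $\ell_a$ and $\ell_b$, let
$$c_{ab}:=X_{ab}+X_{a+1,b+1}-X_{a,b+1}-X_{a+1,b}.$$

\begin{defn}
A {\bf cut} is a partition of the vertices into two arcs $P$ and $Q$, each with at least two elements. Its {\bf hidden zero} $Z_P=Z_Q$ is the subspace on which $c_{ab}=0$ for all $\ell_a\subset P$ and $\ell_b\subset Q$.
\end{defn}

Summing these equations over rectangles, we see that $Z_P$ is also defined by
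\begin{equation}\label{eq:additive}
X_{pq}+X_{p'q'}=X_{pq'}+X_{p'q},\qquad p,p'\in P,\quad q,q'\in Q.
\end{equation}
In other words $X_{pq}=u_p+v_q$, where $u$ and $v$ are subject only to the vanishing of this sum on the two legs between $P$ and $Q$. Hence no chord variable vanishes identically on $Z_P$, and elements of $R$ can be restricted to it. The amplitude $A_n$ vanishes on every hidden zero~\cite{ACDFH}.

Next take $P=\ell_i$ and relax one equation. For a leg $\ell_j$ disjoint from $\ell_i$, let $L_{ij}$ be the subspace on which $c_{ib}=0$ for all $b\neq j$. For $i=0$ and $2\leq j\leq n-2$, put $\alpha:=X_{02}$ and $\beta:=X_{1,n-1}$. Then $L_{0j}$ is parametrized by
\begin{equation}\label{eq:L}
(X_{0q},X_{1q})=\begin{cases}(z_q+\alpha,\ z_q),&3\leq q\leq j,\\ (z_q,\ z_q+\beta),&j<q\leq n-2.\end{cases}
\end{equation}
Its coordinates are $\alpha$, $\beta$, the $z_q$, and the variables of the chords disjoint from $\ell_0$, which we call {\bf spectators}. On $L_{0j}$ we have $c_{0j}=\alpha+\beta$. The $z_q$ and the spectators are the chord variables of the $(n-1)$-gon obtained by contracting $\ell_0$. Coordinates on the other $L_{ij}$ are obtained by rotation.

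\begin{defn}\label{def:split}
A function $F\in R$ {\bf splits at the leg} $\ell_i$ if, for every leg $\ell_j$ disjoint from $\ell_i$,
\begin{equation}\label{eq:split}
F|_{L_{ij}}=(\alpha+\beta)\,B_{ij}
\end{equation}
for some rational function $B_{ij}$, possibly zero, that is independent of $\alpha$ and $\beta$.
\end{defn}

This is the form in which $A_n$ factorizes near $Z_{\ell_i}$ (see Proposition~\ref{pp:Asplits}), except that $B_{ij}$ is not prescribed. It is a linear condition on $F$, and it implies that $F$ vanishes on $Z_{\ell_i}$.

\section{Non-local functions with all the hidden zeros}\label{sec:zeros}
We construct such functions as products, with each cut accounted for by one factor. That numerators can satisfy all zeros for trivial reasons was noted at one loop in~\cite{BR}. Here the product must also be squarefree and, in the case of $\calp_n$, have few poles.

\subsection{The multilinear ansatz}

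\begin{theorem}\label{thm:M}
For every even $n\geq10$, the function
$$E:=X_{15}\prod_{a\ \mathrm{even}}\frac{X_{a,a+2}\;c_{a,a+3}}{X_{a,a+3}\,X_{a+1,a+4}}$$
lies in $\calm_n$, vanishes on every hidden zero and is not a multiple of $A_n$.
\end{theorem}

\begin{proof}
The factor indexed by $a$ equals
$$y_{a,a+2}\Big(y_{a,a+3}+y_{a+1,a+4}-(y_{a,a+4}+y_{a+1,a+3})\,y_{a,a+3}\,y_{a+1,a+4}\Big).$$
It has degree $0$ and squarefree monomials. Since $n\geq10$, the chords $\{i,i+d\}$ with $i\in\Z/n\Z$ and $2\leq d\leq4$ are distinct. So different factors have no letter in common, and none contains $y_{15}$. Hence $E\in\calm_n$. As $E$ is non-zero and does not contain $y_{05}$, it is not a multiple of $A_n$ by Lemma~\ref{lem:Ck}.

Consider a cut whose arcs are separated by the disjoint legs $\ell_i$ and $\ell_j$. If $i$ is even, then $\ell_{i-2}$ and $\ell_{i+1}$ lie in different arcs unless $j=i-2$. If $i$ is odd, then $\ell_{i-1}$ and $\ell_{i+2}$ lie in different arcs unless $j=i+2$. Since $n\neq4$, these exceptions cannot occur for both $(i,j)$ and $(j,i)$. Thus some $c_{a,a+3}$ with $a$ even vanishes on the hidden zero.
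\end{proof}

\begin{remark}
Together with the computations of~\cite{ACDFH} for $n=6,8$, this shows that the zeros determine $A_n$ in $\calm_n$ exactly for $n\leq8$. Imposing dihedral symmetry does not restore uniqueness. Indeed, the monomials of $E$ with $n$ poles all have the same sign, so they survive in the sum of the dihedral images of $E$.
\end{remark}

\subsection{A function on five consecutive legs}
The function $E$ has terms with $n$ poles. To come down to $n/2-2$ poles, we need a factor that treats more than two legs per pole. Let $n\geq 8$. On the vertices $0,\dots,5$, put
$$e_1:=\frac{X_{02}+X_{13}}{X_{03}},\qquad e_2:=\frac{X_{13}+X_{24}}{X_{14}},\qquad e_3:=\frac{X_{24}+X_{35}}{X_{25}},$$
and define
\begin{align}
H&:=(e_1+e_2-1)X_{04}+(e_2+e_3-1)X_{15}\notag\\
&\qquad+(e_1-1)X_{35}+(e_3-1)X_{02}-e_2X_{14},\notag\\
\Phi&:=\frac{H}{X_{05}}+1-e_2-e_1e_3.\label{eq:Phi}
\end{align}
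Since $e_2X_{14}=X_{13}+X_{24}$, the function $\Phi$ is a non-zero element of $R$ of degree $0$. Its monomials are squarefree and have at most two odd letters. Note that the term $e_1e_3$ has crossing poles.

\begin{lemma}\label{lem:five}
The function $\Phi$ vanishes on the hidden zero of every cut that separates two of the vertices $1,2,3,4$.
\end{lemma}

\begin{proof}
Such a cut divides the hexagon $0,\dots,5$ into two arcs. Each arc contains one of $1,2,3,4$, and therefore also one of the two neighbors of that vertex. The function $\Phi$ is invariant under $i\mapsto5-i$. So we may assume that one of the arcs is among the five listed below. In each case we use Eq.~\eqref{eq:additive} to check that $H=(e_2+e_1e_3-1)X_{05}$.

\emph{The arc $\{0,1\}$.} With $w=X_{02}$ we have $e_1=1$, $X_{04}=X_{14}+w$ and $X_{05}=X_{15}+w$. Hence
$$H=e_2w+(e_2+e_3-1)X_{15}+(e_3-1)w=(e_2+e_3-1)X_{05}.$$

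\emph{The arc $\{1,2\}$.} With $w=X_{13}=-X_{02}$ we have $X_{14}=X_{24}+w$ and $X_{15}=X_{25}+w$. So $e_1=0$, $e_2=1$ and $H=e_3X_{25}-X_{35}-X_{24}=0$.

\emph{The arc $\{2,3\}$.} Here $e_1=e_3=1$ and $e_2=0$, so $H=0$.

\emph{The arc $\{0,1,2\}$.} Here $X_{pq}=X_{p3}+X_{2q}$ for $p\leq2<q$. Thus $e_2=1$ and
$$X_{04}+X_{35}=X_{03}+e_3X_{25},\qquad X_{15}+X_{02}=X_{25}+e_1X_{03}.$$
It follows that
\begin{align*}
H&=e_1(X_{04}+X_{35})+e_3(X_{15}+X_{02})-e_1X_{03}-e_3X_{25}\\
&=e_1e_3(X_{03}+X_{25})=e_1e_3X_{05}.
\end{align*}

\emph{The arc $\{1,2,3\}$.} Here $X_{03}=-X_{14}$, $X_{24}=X_{02}+X_{14}$, $X_{25}=X_{24}+X_{35}$ and $X_{15}=X_{14}+X_{35}$. So $e_1+e_2=1$, $e_3=1$ and $H=e_2(X_{15}-X_{35}-X_{14})=0$.
\end{proof}

\subsection{The ansatz with the Feynman number of poles}

\begin{theorem}\label{thm:P}
Let $n=10m+2k$ with $k\geq0$ and $m\geq k+5$. Then $\calp_n$ contains a function that vanishes on every hidden zero and is not a multiple of $A_n$. This applies to $n=50$ and to every even $n\geq90$.
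\end{theorem}

\begin{proof}
Arrange the legs in $2m$ blocks of five consecutive legs, with one extra leg after block $i$ and one after block $m+i$ for each $1\leq i\leq k$. The four inner vertices of block $i$ form its \emph{core} $K_i$. Between two consecutive cores there is either a single vertex or the two ends of an extra leg.

For $1\leq i\leq m$, choose $\{p,p+2\}\subset K_i$ and $\{q,q+2\}\subset K_{m+i}$, and set
$$\gamma_i:=X_{pq}+X_{p+2,q+2}-X_{p,q+2}-X_{p+2,q}.$$
A core contains such pairs of both parities. We can therefore arrange that the four chords of $\gamma_1$ are odd and that those of $\gamma_2,\dots,\gamma_m$ are even. Let $F$ be the product of the following factors. The last two columns give the degree of each factor and a bound for the number of poles in its monomials.
\begin{center}
\small
\begin{tabular}{lccc}
factor & number & degree & poles\\ \hline
$\Phi$ on a block & $2m$ & $0$ & $2$\\
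$\gamma_i$ with $i\geq2$ & $m-1$ & $1$ & $0$\\
$\gamma_1$ divided by its four variables & $1$ & $-3$ & $3$\\
$c_{ab}$ divided by its two odd variables & $k$ & $-1$ & $2$\\
an odd letter joining $K_i$ to $K_{i+1}$ & $m-k-5$ & $-1$ & $1$
\end{tabular}
\end{center}
In the fourth row, $\ell_a$ and $\ell_b$ are the extra legs after blocks $i$ and $m+i$. In the fifth row we take one letter for each $1\leq i\leq m-k-5$.

Each factor lies in $R$ and has squarefree monomials. No two factors share a letter, since their chords respectively lie within a block, join opposite cores, join opposite extra legs, or join consecutive cores. The degree of $F$ is
$$(m-1)-3-k-(m-k-5)=1,$$
and the number of poles in a monomial is at most
$$4m+3+2k+(m-k-5)=5m+k-2=n/2-2.$$
So $F$ is a non-zero element of $\calp_n$. It has no letter joining $K_1$ to $K_3$, so it is not a multiple of $A_n$ by Lemma~\ref{lem:Ck}.

Now consider a cut. If it separates two vertices of a core, then $F$ vanishes on its hidden zero by Lemma~\ref{lem:five}. Suppose that it does not. If both arcs contain cores, then one of them contains between $1$ and $m$ consecutive cores, and the opposite cores lie in the other arc. Then some $\gamma_i$ vanishes by Eq.~\eqref{eq:additive}. If one arc contains no core, then it is an extra leg, and the corresponding $c_{ab}$ vanishes.

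Finally, every even $n\geq90$ can be written with $k\leq4$ and $m\geq9$.
\end{proof}

\section{A lower bound for the weight}\label{sec:weight}
The function $\Phi$ has weight $4$ and vanishes on $Z_\ell$ for five legs $\ell$. In this section we show that nothing of the kind can happen for splitting. We first explain how splitting passes to coefficients, and then remove the vertices of the polygon inductively.

\subsection{Coefficients of a splitting function}
We say that $F\in R$ {\bf involves} a vertex if it contains the letter of a chord at that vertex.

\begin{defn}
Let $U$ be a set of vertices. Write $F=\sum_\nu\nu F_\nu$, where $\nu$ runs over the monomials in the letters whose chords meet $U$, and $F_\nu$ involves no vertex of $U$.
\begin{enumerate}
\item The monomial $\nu$ is {\bf $U$-maximal} for $F$ if $F_\nu\neq0$ and $F_{\nu'}=0$ for every proper multiple $\nu'$ of $\nu$.
\item Two vertices are {\bf joined in $\nu$} if they form a leg, or a chord whose letter divides $\nu$.
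\item A leg disjoint from $U$ is {\bf blocked} by $\nu$ if some vertex of $U$ is joined in $\nu$ to both of its ends.
\end{enumerate}
\end{defn}

The next lemma separates the terms of a function with linear poles according to their denominators. General independence results of this kind are proved in~\cite{BV,GPZ}. The case we need reduces to partial fractions in one variable.

\begin{lemma}\label{lem:coef}
Let $F\in R$ split at the leg $\ell$.
\begin{enumerate}
\item\label{it:spect} If $F$ is expanded in any set of letters whose chords are disjoint from $\ell$, then every coefficient splits at $\ell$.
\item\label{it:max} If $U$ is disjoint from $\ell$, and $\nu$ is $U$-maximal for $F$ and does not block $\ell$, then $F_\nu$ splits at $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\ell_0$, fix $L=L_{0j}$ and write $F|_L=(\alpha+\beta)B$. The spectators are coordinates on $L$. So $B$ is a polynomial in their letters, and (\ref{it:spect}) follows by comparing coefficients.

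For (\ref{it:max}), let $\bfk$ be the field generated by $\alpha$, $\beta$, the $z_q$ with $q\notin U$, and the spectators not meeting $U$. Every $F_{\nu'}$ restricts to an element of $\bfk$. For $q\in U$ with $3\leq q\leq n-2$, one of the chords $\{0,q\}$, $\{1,q\}$ is even and the other is odd. Denote their letters by $x_q$ and $1/a_q$. By Eq.~\eqref{eq:L}, one of $x_q$, $a_q$ equals $z_q$, and the other equals $z_q+\alpha$ or $z_q+\beta$.

Call a monomial in the letters meeting $U$ \emph{reduced} if it is divisible by none of $y_{02}$, $y_{1,n-1}$ and $y_{0q}y_{1q}$. The functions $x_q^r$ with $r\geq0$ and $a_q^{-s}$ with $s\geq1$ are linearly independent as functions of $z_q$. Hence the reduced monomials are linearly independent over $\bfk$ on $L$. Since $\nu$ does not block $\ell$, it is reduced.

On $L$ we have $y_{02}=\alpha$, $y_{1,n-1}=\beta$ and
$$\frac{x_q}{a_q}=1+\frac{x_q-a_q}{a_q},\qquad x_q-a_q\in\bfk.$$
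So every monomial $\nu'$ restricts to a $\bfk$-linear combination of reduced monomials that divide it. Expand $F|_L$ in reduced monomials. By maximality, no proper multiple of $\nu$ occurs, and the coefficient of $\nu$ is $F_\nu|_L$.

On the other hand, $B$ is independent of $\alpha$ and $\beta$, so it has a pole along $a_q=0$ only if $a_q=z_q$. Thus $B=\sum_\mu b_\mu\tilde\mu$, where $\mu$ runs over the reduced monomials, $\tilde\mu$ is obtained from $\mu$ by replacing each $x_q$ with $z_q$, and $b_\mu\in\bfk$ is independent of $\alpha$ and $\beta$. The difference $\tilde\mu-\mu$ is a combination of proper divisors of $\mu$. If $b_\mu\neq0$ for some proper multiple $\mu$ of $\nu$, then a maximal such $\mu$ would occur in the expansion of $F|_L$, which is impossible. Comparing the coefficients of $\nu$ now gives $F_\nu|_L=(\alpha+\beta)b_\nu$.
\end{proof}

We also need the splitting functions of small weight. For $3\leq q\leq n-2$, let $a_q$ be the variable of the odd chord among $\{0,q\}$ and $\{1,q\}$, and put
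$$\tau_q:=\frac{X_{02}+X_{1q}-X_{0q}}{a_q}\in R.$$
This element has weight $2$, contains the monomial $y_{0q}y_{1q}$ and vanishes on $Z_{\ell_0}$.

\begin{lemma}\label{lem:small}
Let $F\in R$ split at $\ell_0$.
\begin{enumerate}
\item\label{it:both} If $F\neq0$, then $F$ involves both $0$ and $1$.
\item\label{it:two} If $\wt F\leq2$ and $F$ does not involve $n-1$, then $F$ is a linear combination of the $\tau_q$ with $q$ odd. If moreover $\wt F\leq1$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Z_{\ell_0}$ the variables of the chords not containing $0$ are free coordinates, and
\begin{equation}\label{eq:Z}
X_{0q}=X_{1q}+w\quad(2\leq q\leq n-2),\qquad w:=-X_{1,n-1}.
\end{equation}
As $F$ vanishes there, it involves $0$ unless it is zero. The same holds for the vertex $1$ by symmetry. This proves (\ref{it:both}).

For (\ref{it:two}), subtract from $F$ a combination $\sum_q\lambda_q\tau_q$ that removes all the monomials $y_{0q}y_{1q}$. The remaining monomials contain at most one of $y_{0q}$, $y_{1q}$ for each $q$, and they do not contain $y_{1,n-1}$. They are linearly independent on $Z_{\ell_0}$, by partial fractions in each $X_{1q}$ and because $y_{02}=w$. Hence $F=\sum_q\lambda_q\tau_q$. On $L_{02}$ we have $\tau_q=(\alpha+\beta)/z_q$ for $q$ odd and $\tau_q=(\alpha+\beta)/(z_q+\beta)$ for $q$ even. So splitting forces $\lambda_q=0$ for $q$ even.
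\end{proof}

\subsection{The weight theorem}
The following bound is the main step towards uniqueness.

\begin{theorem}\label{thm:weight}
Let $F\in R$ be non-zero, and suppose that it does not involve all the vertices. If $F$ splits at every leg in a set $\Lambda$, then $\wt F\geq|\Lambda|$.
\end{theorem}

\begin{proof}
Take a counterexample that involves as few vertices as possible, so that $\wt F\leq|\Lambda|-1$. By Lemma~\ref{lem:small}(\ref{it:both}), $F$ is not constant. After a rotation, $F$ involves $0$ but not $n-1$. By the same lemma, no leg of $\Lambda$ contains $n-1$.

Whenever $U$ contains a vertex involved in $F$, the non-zero coefficients $F_\nu$ involve fewer vertices, so the theorem holds for them and for their own coefficients. We will combine this with Lemma~\ref{lem:coef}(\ref{it:max}). To count blocked legs, note that a proper subset $S$ of the vertices contains exactly $|S|-c$ legs, where $c$ is the number of its maximal arcs.

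\smallskip\noindent
\emph{Step 1. The letters at $0$ form a fan.}
Let $\nu$ be $\{0\}$-maximal. Then $\nu\neq1$. Let $S$ be the set of those $q$ for which $y_{0q}$ divides $\nu$. The coefficient $F_\nu$ splits at all legs of $\Lambda$ except possibly $\ell_0$ and those contained in $S\cup\{1\}$. There are at most $1+|S|$ exceptions. Therefore
$$|\Lambda|-1\geq\wt F\geq\wt\nu+\wt F_\nu\geq|S|+\big(|\Lambda|-1-|S|\big),$$
and equality holds throughout. So $S\cup\{1\}$ is an arc $\{1,\dots,t\}$ with $2\leq t\leq n-2$, the legs $\ell_0,\dots,\ell_{t-1}$ belong to $\Lambda$, and
$$\nu=y_{02}\,y_{03}\cdots y_{0t}.$$
Monomials of this shape are totally ordered by divisibility. Hence $\nu$ is the only $\{0\}$-maximal monomial, and every $\nu'$ with $F_{\nu'}\neq0$ divides it. Set $G:=F_\nu$ and $\Lambda':=\Lambda\setminus\{\ell_0,\dots,\ell_{t-1}\}$. Then $G$ splits at the legs of $\Lambda'$, and
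\begin{equation}\label{eq:tight}
\wt G=|\Lambda'|,\qquad\wt F=|\Lambda'|+t-1.
\end{equation}

\smallskip\noindent
\emph{Step 2. We have $t\geq4$.}
Suppose that $t\leq3$. Since $\tau_3=(y_{02}+y_{13})y_{03}-1$, we can write
$$F=\tau_3G_0+y_{02}G_1+y_{03}G_2+G_3,$$
where the $G_i$ involve neither $0$ nor $n-1$. By Eq.~\eqref{eq:Z},
$$wG_1+\frac{G_2}{X_{13}+w}+G_3=0$$
for all $w$. So $G_1=G_2=G_3=0$. It follows that $t=3$ and $F=\tau_3G$. Now $-G$ is the constant term of $F$ as a polynomial in $y_{03}$. By Lemma~\ref{lem:coef}(\ref{it:spect}), $G$ also splits at $\ell_1$. This gives $\wt G\geq|\Lambda'|+1$, contrary to Eq.~\eqref{eq:tight}.

\smallskip\noindent
\emph{Step 3. The function $G$ involves none of the vertices $1,\dots,t-2$.}
Suppose that it involves such a vertex $q$. Let $\rho$ be $\{q\}$-maximal for $G$, and let $S\neq\emptyset$ be the set of the other ends of its chords. No leg of $\Lambda'$ contains $q-1$, $q$ or $q+1$. So the legs of $\Lambda'$ blocked by $\rho$ lie in $S$, and there are at most $|S|-1$ of them. Hence
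$$\wt G\geq\wt\rho+\wt G_\rho\geq|S|+|\Lambda'|-(|S|-1),$$
again contrary to Eq.~\eqref{eq:tight}.

Fix a monomial $\mu$ of $G$ of weight $|\Lambda'|$. It involves only vertices among $t-1,\dots,n-2$.

\smallskip\noindent
\emph{Step 4. The fan can be moved from $0$ to $t$.}
We claim that $F$ contains the monomial
\begin{equation}\label{eq:sigma}
y_{0t}\,y_{1t}\cdots y_{t-2,t}\,\mu.
\end{equation}
Take $U=\{t,\dots,n-1\}$. The monomial $\nu\mu$ occurs in $F$, and the product of its letters meeting $U$ is $y_{0t}\mu$. Choose a $U$-maximal multiple $\sigma=y_{0t}\,\mu\,\eta$, and let $d=\wt\eta$. By Eq.~\eqref{eq:tight},
\begin{equation}\label{eq:upper}
\wt F_\sigma\leq t-2-d.
\end{equation}
The $t-1$ legs $\ell_0,\dots,\ell_{t-2}$ belong to $\Lambda$ and are disjoint from $U$. We count those blocked by $\sigma$. For $q\in U$, let $S_q$ be the set of vertices in $\{0,\dots,t-1\}$ joined to $q$ in $\sigma$. Let $d_q$ be the number of letters of $\eta$ joining $q$ to $\{0,\dots,t-1\}$, so that $\sum_qd_q\leq d$.

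A vertex $q\neq t$ of $U$ is joined in $y_{0t}\mu$ to at most one vertex of $\{0,\dots,t-1\}$: to $0$ if $q=n-1$, and possibly to $t-1$ otherwise. So $|S_q|\leq d_q+1$, and $S_q$ contains at most $d_q$ legs. The vertex $t$ is joined in $y_{0t}\mu$ to exactly two such vertices, $0$ and $t-1$. So $|S_t|\leq d_t+2$, and $S_t$ contains at most $d_t$ legs unless it is all of $\{0,\dots,t-1\}$.

If $S_t\neq\{0,\dots,t-1\}$, then at most $d$ of our legs are blocked. This gives $\wt F_\sigma\geq t-1-d$, contrary to Eq.~\eqref{eq:upper}. Hence $\eta$ is divisible by $y_{1t}\cdots y_{t-2,t}$. By Eq.~\eqref{eq:upper} it equals this product, and $F_\sigma$ is a non-zero constant. So $\sigma$ is the monomial in Eq.~\eqref{eq:sigma}, it occurs in $F$, and $\wt\sigma=\wt F$.

\smallskip\noindent
\emph{Step 5. The number $t$ is not even.}
Expand $F$ in the letters whose chords avoid $\{0,1\}$, and let $K$ be the coefficient of $\sigma/(y_{0t}y_{1t})$. Then $K$ splits at $\ell_0$, has weight $2$ and contains $y_{0t}y_{1t}$. By Lemma~\ref{lem:small}(\ref{it:two}), $t$ is odd. In particular $t\geq5$.

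\smallskip\noindent
\emph{Step 6. The number $t$ is not odd.}
Expand $F$ in the letters whose chords avoid $\{0,1,2\}$, and now let $K$ be the coefficient of $\sigma/(y_{0t}y_{1t}y_{2t})$. Then $K$ splits at $\ell_0$ and $\ell_1$, has weight $3$ and contains $y_{0t}y_{1t}y_{2t}$. Expand $K$ further in $y_{2t}=1/X_{2t}$. The coefficients split at $\ell_0$, so Lemma~\ref{lem:small}(\ref{it:two}) gives
$$K=K_0+\frac{K_1}{X_{2t}},\qquad K_1=\sum_{q\text{ odd}}\lambda_q\Big(\frac{X_{02}+X_{1q}}{X_{0q}}-1\Big),\qquad\lambda_t\neq0,$$
where $K_0$ does not contain $y_{2t}$.

Restrict to $L_{13}$. There $X_{13}=\alpha$, $X_{02}=\beta$ and $X_{2q}=X_{1q}+\beta$ for $4\leq q\leq n-1$. The coordinates are $\alpha$, $\beta$, these $X_{1q}$ and the spectators. The equation of the hyperplane $D=\{X_{1t}+\beta=0\}$ depends on $\beta$. Since $K$ splits at $\ell_1$, its restriction has no pole along $D$. The only chord variable that vanishes on $D$ is $X_{2t}$. Therefore $K_1$ vanishes on $D$.

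The $X_{0q}$ with $q\geq3$ are spectators, and $X_{02}+X_{1q}$ vanishes on $D$ only for $q=t$. Comparing the coefficients of $1/X_{0q}$ gives $\lambda_q=0$ for $q\neq t$. But then $K_1|_D=-\lambda_t\neq0$. This contradiction completes the proof.
\end{proof}

\section{Uniqueness from splitting}\label{sec:unique}
We now apply the weight theorem to the tree amplitude, and then turn to the question at one loop.

\subsection{The tree amplitude}

\begin{prop}\label{pp:fan}
Let $F\in R$ be non-zero with $\wt F\leq n-3$, and suppose that $F$ splits at $\ell_1,\dots,\ell_{n-2}$. Then the fan monomial $y_{02}\cdots y_{0,n-2}$ is the only $\{0\}$-maximal monomial of $F$. In particular, it occurs in $F$ and $\wt F=n-3$.
\end{prop}

\begin{proof}
Let $\nu$ be $\{0\}$-maximal, and let $S$ be the set of those $q$ for which $y_{0q}$ divides $\nu$. The blocked legs are those contained in $S\cup\{1,n-1\}$. If $S\neq\{2,\dots,n-2\}$, this set has at least two maximal arcs, so it contains at most $|S|$ legs. Lemma~\ref{lem:coef} and Theorem~\ref{thm:weight} then give $\wt F_\nu\geq n-2-|S|$, whence $\wt F\geq n-2$. This is excluded. So $\nu$ is a multiple of the fan monomial, which already has weight $n-3$.
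\end{proof}

The splitting of $A_n$ was found in~\cite{ACDFH}. We include a proof in the form required by Definition~\ref{def:split}. The grouping of triangulations is the one used in~\cite{R2}.

\begin{prop}\label{pp:Asplits}
The amplitude $A_n$ splits at every leg and lies in $\calp_n$.
\end{prop}

\begin{proof}
We first show that on $L_{0j}$,
\begin{equation}\label{eq:cubic}
A_n^{\phi^3}=\Big(\frac1\alpha+\frac1\beta\Big)A_{n-1}^{\phi^3},
\end{equation}
where the last factor is evaluated at the $z_q$ and the spectators. Fix a triangulation of the contracted polygon, and let $2=q_0<\dots<q_d=n-1$ be the neighbors of the contracted vertex. It has $d+1$ lifts to the $n$-gon, the $i$-th of which contains the triangle $\{0,1,q_i\}$. Apart from spectators, this lift contributes
$$g_i=\prod_{1\leq s\leq i}X_{1q_s}^{-1}\prod_{i\leq s<d}X_{0q_s}^{-1}.$$
Put $T_i=g_iX_{0q_i}$ and $T_{-1}=0$. Then $T_d=0$ and $g_iX_{1q_i}=T_{i-1}$. So $T_i-T_{i-1}$ equals $\alpha g_i$ if $q_i\leq j$, and $-\beta g_i$ otherwise. If $h$ is the last index with $q_h\leq j$, we obtain $\sum_ig_i=(1/\alpha+1/\beta)T_h$. As $T_h=\prod_{0<s<d}z_{q_s}^{-1}$, Eq.~\eqref{eq:cubic} follows. It holds on every $L_{ij}$ by rotation.

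The shift $X\mapsto X^\delta$ preserves $L_{ij}$. It sends $(\alpha,\beta)$ to $(\alpha\pm\delta,\beta\mp\delta)$ and adds multiples of $\delta$ to the other coordinates. Hence
$$(\alpha\pm\delta)(\beta\mp\delta)\,A_n^{\phi^3}(X^\delta)\big|_{L_{ij}}$$
is $\alpha+\beta$ times a function independent of $\alpha$ and $\beta$. Let $C_k$ be the first non-zero coefficient in Eq.~\eqref{eq:shift}. Taking the coefficient of $\delta^{2-k}$ shows that $C_k$ splits at every leg. We have $k\leq n-2$ and $\wt C_k\leq k-1$ by Lemma~\ref{lem:Ck}. So Proposition~\ref{pp:fan} gives $k=n-2$, and $A_n$ splits at every leg.

Finally, apply Proposition~\ref{pp:fan} to $A_n$ at each vertex. It shows that no letter occurs in $A_n$ with an exponent greater than $1$. Together with Lemma~\ref{lem:Ck}, this gives $A_n\in\calp_n$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $F\in R$ have weight at most $n-3$ and split at $n-2$ consecutive legs. Then $F$ is a scalar multiple of $A_n$. In particular, the elements of $\calp_n$ that split at every leg are exactly the multiples of $A_n$.
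\end{theorem}

\begin{proof}
Let $i$ be the vertex that lies on none of the given legs. By Lemma~\ref{lem:Ck}, there is a scalar $\lambda$ such that $F-\lambda A_n$ does not contain the fan monomial at $i$. This difference has weight at most $n-3$, and it splits at the given legs by Proposition~\ref{pp:Asplits}. It is therefore zero by Proposition~\ref{pp:fan}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The theorem assumes neither homogeneity nor simple poles. It also determines all the factors $B_{ij}$ in Eq.~\eqref{eq:split}, up to one common scalar.
\item Some bound on the weight is necessary. For $n\geq8$, the product of $c_{a,a+3}\,y_{a,a+3}\,y_{a+1,a+4}$ over all $a\in\Z/n\Z$ lies in $R$. It vanishes on every $L_{ij}$, since one of $c_{i,i+3}$ and $c_{i-3,i}$ does.
\item Two questions are not decided here. One is the least $n$ for which the zeros fail to determine $A_n$ in $\calp_n$, which lies between $10$ and $50$. The other is whether Theorem~\ref{thm:unique} extends to functions of degree $1$ whose numerators may also contain odd variables.
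\end{enumerate}
\end{remark}

\subsection{The one-loop integrand}
We recall the setting of~\cite{BR}. The variables now belong to a punctured $n$-gon. They are the $X_{ij}$, with $X_{ij}\neq X_{ji}$ and with $i=j$ allowed, and the loop variables $Y_i^+$ and $Y_i^-$. There are linear forms $c_{ij}$, given for $i\neq j,j+1$ by
$$c_{ij}=X_{ij}+X_{i-1,j+1}-X_{i,j+1}-X_{i-1,j}.$$
The remaining ones are
\begin{align*}
c_{jj}&=X_{jj}-Y_j^--Y_j^+,\\
c_{j+1,j}&=X_{j+1,j}-X_{jj}-X_{j+1,j+1}+Y_{j+1}^\mp+Y_j^\pm.
\end{align*}
The {\bf $(i,\mp)$-mountain} is the set of the $c_{mk}$ with $k$ arbitrary and $m$ in the cyclic range $k,k+1,\dots,i-1$. Setting these forms to zero expresses some of the $X$ variables through the $Y$ variables, and imposes the single relation $Y_i^\mp+Y_{i-1}^\pm=0$ on the latter.

The ansatz of~\cite{BR} is spanned by the ratios of a product of $n/2$ variables by a product of $n/2$ variables, in which $Y^+$ and $Y^-$ do not both appear. For each $i$, one of the two mountains is selected by the parity of $i$. One requires that when all forms of this mountain but one are set to zero, the ansatz becomes
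$$\Big(\frac1{Y_i^\mp}+\frac1{Y_{i-1}^\pm}\Big)B,$$
where $B$ is an unknown tree level ansatz in prescribed variables. The NLSM integrand $\mathcal I_n$ satisfies these conditions, with $B$ an $(n+2)$-point amplitude. Backus and Rodina verified for $n=4$ that it is the only solution up to a scalar, and conjectured this for all $n$.

\begin{theorem}\label{thm:loop}
For every even $n\geq6$ and every $\lambda\in\C$, the function
$$\mathcal I_n+\lambda\,\frac{c_{31}\,c_{53}\,c_{75}\;X_{13}^{\,n/2-3}}{Y_1^+\,Y_3^+\cdots Y_{n-1}^+}$$
lies in the one-loop ansatz and satisfies all the factorization conditions, with the same factors $B$ as $\mathcal I_n$. Hence these conditions do not determine the integrand.
\end{theorem}

\begin{proof}
The forms $c_{k+2,k}$ are non-zero and contain no $Y$ variables, so the added term is a non-zero element of the ansatz. The form $c_{k+2,k}$ belongs to the $(i,\mp)$-mountain unless $i\in\{k+1,k+2\}$. The sets $\{2,3\}$, $\{4,5\}$ and $\{6,7\}$ are disjoint modulo $n$. So every mountain contains at least two of $c_{31}$, $c_{53}$, $c_{75}$, and one of them still vanishes when a single equation is relaxed. No $Y$ variable vanishes identically on such a locus. The added term therefore restricts to zero on each of them.
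\end{proof}

\begin{remark}
The denominator of the added term is that of a single Feynman diagram, so requiring compatible poles does not restore uniqueness. The difference with tree level is that a form $c_{k+2,k}$ takes part in the zeros of $n-2$ legs. At tree level, $c_{ab}$ takes part in $Z_\ell$ only for the two legs $\ell_a$ and $\ell_b$.
\end{remark}

\end{document}
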